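\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\setlist{label={(\roman*)}, wide=0pt, nosep}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\g}{\gamma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
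\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Inverse resonance problem with eigenvalues]
{Inverse resonance problem for energy-dependent potentials with eigenvalues on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schr\"odinger equation on the half-line with the potential $q+2kp$, where $p\in L^2$ and $q\in H^{-1}$ are real and compactly supported. Korotyaev, Mantile and Mokeev solved its inverse resonance problem under a positivity assumption which excludes eigenvalues. We remove this assumption. We characterize the Jost functions, reconstruct the coefficients, and find all sequences of resonances for each boundary condition. In the Dirichlet case these are exactly the resonance sequences of Dirac operators with finitely many terms deleted. When the resonances are fixed, the eigenvalues can be prescribed arbitrarily outside a closed set of measure zero. We describe this set and show that it is always larger than the obvious one. We also find all problems with given eigenvalues and resonances.
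\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
 -y''+(q(x)+2kp(x))y=k^2y,\qquad (x,k)\in\R_+\times\C,
\end{equation}
and the boundary condition
\begin{equation}\label{bc}
 y^{[1]}(0)\sin\alpha+ky(0)\cos\alpha=0,\qquad \alpha\in[0,\pi),
\end{equation}
where $p,q$ are real and compactly supported and $y^{[1]}$ is a quasi-derivative. Korotyaev, Mantile and Mokeev \cite{KMM} solved the inverse resonance problem for Miura potentials $q=u'+u^2$. This positivity assumption rules out eigenvalues and reduces \eqref{eq} to a self-adjoint Dirac operator. Without it, eigenvalues may be multiple and may lie off the imaginary axis, and the Dirac potential acquires non-integrable singularities. Our goal is to solve the problem for all real coefficients.

Throughout, $\g>0$ is fixed and a dot denotes $\partial/\partial k$. Functions from $L^2(0,\g)$ are extended by zero. We write
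\[
 g^\#(k)=\ol{g(\bar k)},\qquad \wh h(k)=\int h(s)e^{2iks}ds,\qquad
 \cX=\{h\in L^2(0,\g): \max\supp h=\g\}.
\]

\subsection{The potential class $\cV$: Jost functions}

Let $\cV$ be the set of real pairs $(p,q)\in L^2(\R)\times H^{-1}(\R)$ such that
\[
 \g\in\supp p\cup\supp q\subset[0,\g].
\]
Let $\sigma$ be the primitive of $q$ vanishing on $\R_-$, and let $y^{[1]}=y'-\sigma y$. Equation \eqref{eq} means that $y$ and $y^{[1]}$ are locally absolutely continuous and
\begin{equation}\label{sys}
 y'=\sigma y+y^{[1]},\qquad (y^{[1]})'=-\sigma y^{[1]}+(2kp-k^2-\sigma^2)y .
\end{equation}
We call a triple $(p,q,\alpha)\in\cV\times[0,\pi)$ a \emph{problem}. A term $b\delta_0$ in $q$ only adds a Robin term to \eqref{bc}. It has no effect if $\alpha=0$, and in that case we identify $q$ with $q+b\delta_0$.

The class $\cQ$ of \cite{KMM} consists of the pairs in $\cV$ with $q=u'+u^2$ for a real $u\in L^2(0,\g)$. For them $\sigma=u+\int_0^xu^2$, so \eqref{bc} is the boundary condition used there.

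The Jost solution $f(x,k)$ equals $e^{ikx}$ for $x\ge\g$. The Jost function
\begin{equation}\label{jostf}
 \psi(k)=f^{[1]}(0,k)\sin\alpha+kf(0,k)\cos\alpha
\end{equation}
is entire. Its zeros in $\C_+$ are the \emph{eigenvalues} and its zeros in $\C_-$ are the \emph{resonances}; both are counted with multiplicity. We denote by $\nu\ge0$ the order of its zero at the origin.

\begin{definition}
$\cA$ is the set of entire functions which have no zeros on $\R\setminus\{0\}$ and have the form
\begin{equation}\label{classA}
 \psi(k)=k(\omega+\wh h(k))+\psi(0),\qquad |\omega|=1,\quad h\in\cX,\quad \psi(0)\in\R.
\end{equation}
\end{definition}

Let $\psi\in\cA$ and let $S=\psi^\#/\psi$ be the scattering matrix. For large $\tau$ the function $e^{2i\g k}(S-\bar\omega^2)$ belongs to the Hardy class $H^2$ of the half-plane $\Im k>\tau$. Hence
\begin{equation}\label{S}
 S(k)=\bar\omega^2+\int_{-\g}^{\infty}F(s)e^{2iks}ds,\qquad \Im k>\tau,\qquad e^{-2\tau s}F\in L^2(-\g,\infty).
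\end{equation}
We define $\Omega\in L^2(0,\g)$ and compact operators $\Omega_x$, $x\ge 0$, on $L^2(0,\g)$ by
\[
 \Omega(t)=F(-t),\qquad (\Omega_xK)(t)=\int_0^\g\Omega(x+t+s)K(s)ds .
\]

\begin{definition}
$\cJ$ is the set of all $\psi\in\cA$ such that, for every $x\in[0,\g]$ and $K\in L^2(0,\g)$,
\begin{equation}\label{M}
 \ol K=\Omega_xK\quad\text{and}\quad \int_0^\g K\,ds\in\R\qquad\text{imply}\qquad K=0.
\end{equation}
\end{definition}

We begin with the inverse problem for the Jost function.

\begin{theorem}\label{T:jost}
The mapping $(p,q,\alpha)\mapsto\pm\psi$ is a bijection of the set of all problems onto $\cJ/\{\pm1\}$. For $\psi\in\cJ$ the real-linear system
\begin{equation}\label{march}
 \ol K=\Omega_xK+c\,\Omega(x+\cdot),\qquad \Im\Big(c+\int_0^\g K\,ds\Big)=0
\end{equation}
has a unique solution $(c(x),K(x,\cdot))\in\C\oplus L^2(0,\g)$ which is continuous in $x\in[0,\g]$ and satisfies $|c|=1$, $c(\g)=1$. We have $f=e^{ikx}(c+\wh K)$ and $q=r'-p^2$ on $(0,\infty)$, where the real functions $r,p\in L^2(0,\g)$ are given by
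\begin{equation}\label{rec}
 r(x)-ip(x)=-c(x)\Big(c(x)\Omega(x)+\int_0^\g\Omega(x+s)K(x,s)ds\Big).
\end{equation}
The parameter $\alpha$ and the term $b\delta_0$ are then determined by \eqref{jostf}.
\end{theorem}

Condition \eqref{M} can be reduced to finite-dimensional linear algebra. A polynomial of negative degree is zero by convention.

\begin{theorem}\label{T:finite}
Let $f$ and $S$ be the Jost solution and the scattering matrix of a problem. Let $\wt\psi\in\cA$ have the scattering matrix $\wt S=SP/P^\#$, where $P$ is a polynomial of degree $m$ and $P(0)\in\R$. Then $\wt\psi\in\cJ$ if and only if there are no $x\in[0,\g]$ and real polynomials $(A,B)\neq(0,0)$ with $\deg A\le m-2$, $\deg B\le m-1$, such that the function
\[
 \big(A(k)f^{[1]}(x,k)+B(k)f(x,k)\big)/P(k)
\]
is entire and is real at $k=0$.
\end{theorem}

\begin{remark}
This test applies to every $\wt\psi\in\cA$. Indeed, moving finitely many zeros, we can write $\wt\psi=\psi V/U$, where $U,V$ are polynomials and $\psi$ is a Jost function without eigenvalues (Lemmas \ref{L:noeig} and \ref{L:zeros}). Then we take $P=kUV^\#$.
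\end{remark}

\subsection{The potential class $\cV$: Inverse resonance problem}

Let $\varrho^\alpha(p,q)$ be the sequence of resonances of the problem $(p,q,\alpha)$. The order of its terms is disregarded.

\begin{definition}
$\cR=\cR_0$ is the set of zero sequences of those functions $1+\wh h$, $h\in\cX$, which do not vanish in $\ol\C_+$. For $N\ge1$, the set $\cR_N$ consists of the sequences obtained from a sequence in $\cR$ by deleting $N$ terms. The set $\cR_{-1}$ consists of those obtained by adding one point of $\C_-$.
\end{definition}

The class $\cR$ is the class of resonance sequences of Dirac operators \cite{KM}, and \cite[Theorem 1.7(i)]{KMM} states that $\varrho^\alpha:\cQ\to\cR$ is a bijection. By Lemma \ref{L:zeros} the sets $\cR_N$ are disjoint, and each $\zeta\in\cR_{-1}$ is the zero sequence of a function $\psi_\zeta\in\cA$, unique up to sign. Our main result gives the range of $\varrho^\alpha$ on the whole of $\cV$.

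\begin{theorem}\label{T:range}
The resonances of a problem with $n$ eigenvalues form a sequence in $\cR_{n+\nu-1}$. Moreover,
\[
 \varrho^0(\cV)=\bigcup_{N\ge0}\cR_N,
\]
and for every $\alpha\in(0,\pi)$
\[
 \varrho^\alpha(\cV)=\bigcup_{N\ge0}\cR_N\ \cup\
 \Big\{\zeta\in\cR_{-1}:\ \lim_{T\to\infty}\int_{-T}^T\frac{k\,dk}{|\psi_\zeta(k)|^2}=\pi\cot\alpha\Big\}.
\]
\end{theorem}

Next we ask which eigenvalues can accompany a given $\zeta\in\cR_N$, $N\ge0$. Let $E_N(\zeta)\subset\C_+^N$ be the set of eigenvalue tuples of the Dirichlet problems with resonances $\zeta$ and $N$ eigenvalues. Let $E_{N+1}(\zeta)\subset\C_+^{N+1}$ be the set of eigenvalue tuples of all problems with resonances $\zeta$ and $N+1$ eigenvalues. For the latter problems $\nu=0$ and so $\alpha\ne0$. One restriction is obvious: an eigenvalue is never conjugate to a resonance (Lemma \ref{L:psi}).

\begin{theorem}\label{T:eig}
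Let $\zeta\in\cR_N$, $N\ge0$, and let $n\in\{N,N+1\}$, $n\ge1$. Then:
\begin{enumerate}
\item the set $E_n(\zeta)$ is open and its complement in $\C_+^n$ has Lebesgue measure zero;
\item this complement contains tuples $(z_1,\dots,z_n)$ such that $\bar z_j\notin\zeta$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{remark}
It is natural to conjecture that the absence of conjugate pairs is the only compatibility condition between eigenvalues and resonances. By (i) this is true for almost all eigenvalues, and by (ii) it fails for some eigenvalues, whatever $\zeta$ is. An individual tuple is decided by Theorem \ref{T:finite}. That test uses the Jost solution of an auxiliary problem; we do not express it through inequalities between the zeros.
\end{remark}

Finally, let $\Iso(p,q,\alpha)$ be the set of all problems with the same eigenvalues and resonances as $(p,q,\alpha)$.

\begin{theorem}\label{T:iso}
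Let a problem $(p,q,\alpha)$ have the Jost solution $f$ and the Jost function $\psi$. Then $\nu\le2$, and $\nu=2$ if and only if $\alpha=0$ and $f(0,0)=0$.
\begin{enumerate}
\item If $\nu=0$, then $\Iso(p,q,\alpha)$ is a single point.
\item If $\nu\ge1$, then $\Iso(p,q,\alpha)=\{(p_\theta,q_\theta,\alpha_\theta):\theta\in[0,\pi)\setminus\Theta\}$, where $(p_\theta,q_\theta,\alpha_\theta)$ has the Jost function $\pm e^{-i\theta}\psi$ and $\Theta$ is the finite set
\[
 \Theta=\{\arg\dot f(x,0)\bmod\pi:\ x\in[0,\g],\ f(x,0)=0\}.
\]
\item If $\nu=1$, then $\theta\mapsto\alpha_\theta$ is injective and omits exactly $\#\Theta$ points of $[0,\pi)$. If $\nu=2$, then $\alpha_\theta=0$ for all $\theta$.
\end{enumerate}
Thus, for fixed $\alpha$, the eigenvalues and resonances determine $(p,q)$ if and only if $\nu\ne2$.
\end{theorem}

\begin{remark}
For $(p,q)\in\cQ$ we have $\nu=1$ and $f(\cdot,0)>0$. Then $\Theta$ is empty, and we recover the isoresonance circle of \cite[Theorem 1.11]{KMM}.
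\end{remark}

\subsection{A short review}

For $p=0$ and $q\in L^1$ the inverse resonance problem with eigenvalues was solved by Korotyaev \cite{K04}. In that case eigenvalues and resonances are coupled by sign conditions on the imaginary axis. Subsets of such resonance sets were recently studied by Belov and Gubkin \cite{BG26}. Dirac operators, which have no eigenvalues, were treated by Korotyaev and Mokeev \cite{KM}.

The Marchenko method for \eqref{eq} was developed by Jaulent and Jean \cite{JJ}. In the absence of eigenvalues, Kamimura \cite{Ka07} reduced the reconstruction to a linear equation, and Hryniv and Manko \cite{HM} characterized the scattering matrices of Miura potentials. The results of \cite{KMM} rest on \cite{HM} and \cite{KM}.

Less is known for real $p$ when eigenvalues are present. Sattinger and Szmigielski \cite{SS} considered one bound state on the line. Laptev, Shterenberg and Sukhanov \cite{LSS} showed, for smooth exponentially decaying coefficients on the line, that adding discrete spectrum generically creates no singularities. Theorem \ref{T:eig}(i) is in the same spirit, but here the support and all resonances are fixed and there are no free norming constants. Kamimura \cite{Ka22} characterized the reflectionless data. On a finite interval, Buterin and Yurko \cite{BY} and Bondarenko and Gaidel \cite{BG} proved uniqueness from the Weyl data without any positivity assumption, and \cite{BG} gives sufficient conditions for solvability. The injectivity in Theorem \ref{T:jost} is close to these results. Our main contribution is the description of the ranges and of the isoresonance sets.

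We borrow several ideas. System \eqref{march} is a form of the equation of \cite{JJ}, with the unknown phase found from a linear problem as in \cite{Ka07}. Lemma \ref{L:rep} is a complex version of the reduction to a Dirac system in \cite{HP,HM}. The functions \eqref{Gx} are Darboux transforms of the Jost solution.

Section \ref{S:jost} collects properties of the Jost solution. Section \ref{S:march} treats system \eqref{march}, and Section \ref{S:zeros} describes the effect of moving zeros. The theorems are proved in Section \ref{S:proof}.

\section{Jost solution}\label{S:jost}

In this section and the next one we use only that the supports of $p,q,h$ lie in $[0,\g]$. We write $\cV'$ and $\cA'$ for the corresponding larger classes.

For an integer $m\ge0$ let $\cE_m$ be the space of entire functions $g$ such that $e^{-i\g k}g$ has exponential type at most $\g$ and $(k+i)^{-m}g\in L^2(\R)$. If $g$ is entire and $P$ is a polynomial of degree $n$, then $g\in\cE_m$ if and only if $Pg\in\cE_{m+n}$. By the Paley--Wiener theorem,
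\[
 \cE_m=\{P+k^m\wh K:\ \deg P<m,\ K\in L^2(0,\g)\}.
\]
In particular, $g\in\cE_m$ is $o(k^m)$ as $k\to\infty$ in any half-plane $\Im k\ge\mathrm{const}$. We put $[a,b]=ab^\#-a^\#b$ and note the identity
\begin{equation}\label{pl}
 g\,[a,b]=a\,[g,b]-b\,[g,a].
\end{equation}
The zeros of a non-trivial solution $y$ of \eqref{sys} are isolated, because $(e^{-\int\sigma}y)'=e^{-\int\sigma}y^{[1]}$ is continuous and does not vanish at them.

\begin{lemma}\label{L:rep}
Let $(p,q)\in\cV'$, $x\in[0,\g]$ and $\phi(x)=\int_x^\g p\,dt$. Then
\begin{equation}\label{rep}
 e^{-ikx}f\in e^{i\phi(x)}+\cE_0,\qquad e^{-ikx}f^{[1]}\in ike^{i\phi(x)}+\cE_1,\qquad [f^{[1]},f]=2ik,
\end{equation}
and $f(x,0)$, $f^{[1]}(x,0)$ are real. For $|k|\ge1$ every solution of \eqref{sys} satisfies
\begin{equation}\label{gron}
 |y(x)|\le Ce^{x|\Im k|}\big(|y(0)|+|y^{[1]}(0)|\big),\qquad C=C(p,q).
\end{equation}
\end{lemma}

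\begin{proof}
The coefficients are real. Hence $f(\cdot,0)$ is real, $f^\#$ is a solution, and the Wronskian $[f^{[1]},f]$ can be computed at $x=\g$.

Let $y_0$ solve \eqref{sys} with $k=0$, $y_0(\g)=1$, $y_0^{[1]}(\g)=i$. It has no zeros, since $\Im(y_0^{[1]}\bar y_0)=1$. Put $\eta=y_0^{[1]}/y_0$ and $u=\sigma+\eta$, so that $\eta'=-u^2$. For $k\ne0$ the substitution
\begin{equation}\label{subst}
 y=e^{i\phi}v_1+e^{-i\phi}v_2,\qquad y^{[1]}-\eta y=ik(e^{i\phi}v_1-e^{-i\phi}v_2)
\end{equation}
turns \eqref{sys} into
\[
 v'=\diag(ik,-ik)v+Qv,\qquad
 Q=\begin{pmatrix}0&(u-ip)e^{-2i\phi}\\(u+ip)e^{2i\phi}&0\end{pmatrix}\in L^2(0,\g).
\]
Gronwall's inequality gives \eqref{gron}. Further, $e^{-ikx}v(x)=Y(x)e^{-ik\g}v(\g)$, where
\[
 Y(x)=D(\g-x)-\int_x^\g D(t-x)Q(t)Y(t)dt,\qquad D(s)=\diag(1,e^{2iks}).
\]
We iterate this equation. A non-zero entry of the $n$-th term, $n\ge1$, is an integral over $x<t_1<\dots<t_n<\g$ of a product of entries of the $Q(t_j)$ and of $\pm e^{2iks}$. Here $s\in[0,\g]$ is the total length of every second interval of the partition of $[x,\g]$ by the $t_j$, so $\partial s/\partial t_n=\pm1$. Taking $s$ as a variable instead of $t_n$ and using Minkowski's inequality, we see that the entry equals $\wh K_n$ with $\|K_n\|_2\le\|Q\|_2\|Q\|_1^{n-1}/(n-1)!$. Thus the entries of $Y(x)-D(\g-x)$ lie in $\cE_0$.

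For $y=f$ we have $ke^{-ik\g}v(\g)=(k+\lambda,-\lambda)^\top$ with a constant $\lambda$. Therefore $ke^{-ikx}v_1\in k+\cE_1$ and $ke^{-ikx}v_2\in\cE_1$. Since $f$ is entire, \eqref{subst} yields \eqref{rep}.
\end{proof}

We call a function \emph{tame} if it is holomorphic and polynomially bounded in some half-plane $\Im k>\tau$. For $\psi\in\cA'$ and $x\in[0,\g]$ we introduce the real linear spaces
\[
 \cM_x^m(\psi)=\big\{g\in e^{ikx}\cE_m:\ g(0)\in\R,\ \ e^{ikx}(Sg-g^\#)\text{ is tame}\big\}.
\]
Both $\psi$ and $1/\psi$ are tame, so the last condition says that $e^{ikx}[\psi,g]$ is tame.

\begin{lemma}\label{L:psi}
Let $\psi$ be the Jost function of $(p,q,\alpha)\in\cV'\times[0,\pi)$. Then $\psi\in\cA'$ and $f(x,\cdot)\in\cM^1_x(\psi)$ for all $x\in[0,\g]$. The functions $\psi$ and $\psi^\#$ have no common zeros in $\C\setminus\{0\}$. We have $\nu\le1$ if $\alpha\ne0$, and $\nu\in\{1,2\}$ if $\alpha=0$. Moreover,
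\begin{equation}\label{alpha}
 kf(0,k)/\psi(k)\to e^{-i\alpha}\qquad\text{as $k\to\infty$ in $\ol\C_+$}.
\end{equation}
\end{lemma}

\begin{proof}
Formulas \eqref{rep} give the representation \eqref{classA} with $h\in L^2(0,\g)$, the limit \eqref{alpha}, and
\begin{equation}\label{cauchy}
 [\psi,f(0,\cdot)]=2ik\sin\alpha,\qquad [\psi,f^{[1]}(0,\cdot)]=-2ik^2\cos\alpha .
\end{equation}
These identities imply the statements about zeros, including the absence of zeros on $\R\setminus\{0\}$. The function $x\mapsto[\psi,f(x,\cdot)]$ solves \eqref{sys} with the initial data \eqref{cauchy}. Hence $e^{ikx}[\psi,f(x,\cdot)]$ is tame by \eqref{gron}.
\end{proof}

The following lemma is our main tool.

\begin{lemma}\label{L:key}
Let $f$ be the Jost solution for $(p,q)\in\cV'$, let $\psi\in\cA'$, and suppose that $f(x,\cdot)\in\cM_x^1(\psi)$ for some $x\in[0,\g]$. Then $\cM_x^m(\psi)$ consists exactly of the functions
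\[
 g=Af^{[1]}(x,\cdot)+Bf(x,\cdot),\qquad \deg A\le m-2,\quad\deg B\le m-1,
\]
where $A,B$ are real polynomials. They are uniquely determined by $g$.
\end{lemma}

\begin{proof}
By \eqref{pl} we have $f[\psi,f^{[1]}]=f^{[1]}[\psi,f]-2ik\psi$. The functions $f^{[1]}/f$ and $e^{ikx}/f$ are tame by \eqref{rep}, so $f^{[1]}\in\cM^2_x(\psi)$. Hence all the listed functions belong to $\cM_x^m(\psi)$.

Conversely, let $g\in\cM_x^m(\psi)$. The identity $\psi[g,f]=g[\psi,f]-f[\psi,g]$ shows that $[g,f]$ is tame. This entire function is polynomially bounded in horizontal strips, and $[g,f]^\#=-[g,f]$. So it is a polynomial with imaginary coefficients. It vanishes at $0$, since $g(0)$ and $f(x,0)$ are real. The same applies to $[g,f^{[1]}]$. Thus
\[
 [g,f]=2ikA,\qquad [g,f^{[1]}]=-2ikB
\]
with real polynomials $A,B$, and \eqref{pl} gives $g=Af^{[1]}+Bf$. The displayed formulas also prove uniqueness. For real $k\to\infty$, \eqref{rep} gives $|g|=(1+o(1))|ikA+B|$. As $g=o(k^m)$, the bounds on the degrees follow.
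\end{proof}

\begin{lemma}\label{L:nodes}
Let $(p,q)\in\cV'$ and $\alpha\in(0,\pi)$. If $\xi$ is a resonance and $|\xi|$ is large enough, then $f(x,\xi)\ne0$ for all $x\in[0,\g]$.
\end{lemma}

\begin{proof}
Let $y=f(\cdot,\xi)$ and $y(x)=0$. Then $x>0$ by \eqref{bc}. Rescale $y$ so that $\|y\|=1$, where the norm is that of $L^2(0,x)$. Integrating $(y^{[1]}\bar y)'$ we get
\[
 \xi^2-\xi\Big(2\int_0^xp|y|^2dt-|y(0)|^2\cot\alpha\Big)-\|y'\|^2+2\Re\int_0^x\sigma y'\bar y\,dt=0 .
\]
This real quadratic equation has the roots $\xi\ne\bar\xi$. Since $\max|y|^2\le2\|y'\|$, their product satisfies
\[
 |\xi|^2\le-\|y'\|^2+2^{3/2}\|\sigma\|_{L^2(0,\g)}\|y'\|^{3/2}.
\]
The right-hand side is bounded above by a constant depending only on $\sigma$.
\end{proof}

\section{Marchenko equation}\label{S:march}

\begin{lemma}\label{L:march}
Let $\psi\in\cA'$, $x\in[0,\g]$ and $(c,K)\in\C\oplus L^2(0,\g)$. Then $g=e^{ikx}(c+\wh K)$ belongs to $\cM_x^1(\psi)$ if and only if \eqref{march} holds. In particular, \eqref{M} means that $\cM_x^0(\psi)=\{0\}$.
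\end{lemma}

\begin{proof}
The second equation in \eqref{march} says that $g(0)\in\R$. By \eqref{S},
\begin{equation}\label{R}
 e^{ikx}(Sg-g^\#)=\bar\omega^2ce^{2ikx}-\bar c+\int_{-\g}^\infty R(s)e^{2iks}ds,
\end{equation}
where $e^{-2\tau s}R\in L^2$ and
\[
 R(-t)=c\,\Omega(x+t)+(\Omega_xK)(t)-\ol{K(t)},\qquad 0<t<\g.
\]
The integral over $(0,\infty)$ is tame. The integral over $(-\g,0)$ is entire and is bounded in every lower half-plane. It is therefore tame only if it is a polynomial, that is, only if $R=0$ on $(-\g,0)$.
\end{proof}

\begin{lemma}\label{L:noeig}
If $\psi\in\cA'$ has no zeros in $\C_+$ and $\nu\le1$, then \eqref{M} holds for all $x\in[0,\g]$.
\end{lemma}

\begin{proof}
Here $k/\psi$ is bounded in $\ol\C_+$, and \eqref{S} holds with $\tau=0$. Let $g=e^{ikx}\wh K\in\cM^0_x(\psi)$. By \eqref{R}, $e^{ikx}Sg=(\wh K)^\#+\wh R$ on $\R$, where $R\in L^2(\R_+)$. The two terms are orthogonal in $L^2(\R)$ and $|Sg|=|\wh K|$ on $\R$. Hence $R=0$ and $Sg=g^\#$. So $kg/\psi=kg^\#/\psi^\#$ is entire and tends to zero at infinity, which gives $g=0$.
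\end{proof}

Let $\cO$ be the set of all $\Omega\in L^2(0,\g)$ which satisfy \eqref{M} for every $x\in[0,\g]$. We do not assume that $\Omega$ comes from a function $\psi$.

\begin{lemma}\label{L:solv}
The set $\cO$ is open. For $\Omega\in\cO$ and $x\in[0,\g]$ the solutions of \eqref{march} form a real space of dimension one. There is a unique solution which is continuous in $x$ and satisfies $|c|=1$, $c(\g)=1$. It depends continuously on $\Omega$, uniformly in $x$.
\end{lemma}

\begin{proof}
The real-linear operator $T_x:\C\oplus L^2\to L^2\oplus\R$ given by
\[
 T_x(c,K)=\Big(\ol K-\Omega_xK-c\,\Omega(x+\cdot),\ \Im\big(c+\textstyle\int K\big)\Big)
\]
is Fredholm of index one, and it is norm continuous in $(x,\Omega)$. We show that it is onto if $\Omega\in\cO$. Suppose that the functional $(H,a)\mapsto\Re\int GH+\lambda a$, where $G\in L^2(0,\g)$ and $\lambda\in\R$, annihilates its range. Varying $K$ and $c$ we get
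\[
 \ol G=\Omega_xG+i\lambda,\qquad (\Omega_xG)(0)=-i\lambda .
\]
The function $\Omega_xG$ is continuous and vanishes at $\g$. So $G$ is continuous, $G(0)=0$ and $G(\g)=-i\lambda$.

For $W\in H^1(0,\g)$ we have
\begin{equation}\label{der}
 (\Omega_xW)'=-W(0)\Omega(x+\cdot)-\Omega_xW' .
\end{equation}
Write $\Omega=\Omega^1+\Omega^2$, where $\Omega^1\in C_0^\infty(0,\g)$ and $\|\Omega^2\|_2$ is so small that $\Omega_x^2$ has norm less than one both in $L^2$ and in $H^1$. Then $G-\ol{\Omega_x^2G}\in H^1$, and the Neumann series gives $G\in H^1$. By \eqref{der}, $\ol{G'}=-\Omega_xG'$. Hence $K=iG'$ satisfies $\ol K=\Omega_xK$ and $\int K=\lambda\in\R$. By \eqref{M}, $K=0$, and so $G=0$, $\lambda=0$.

Thus \eqref{M} holds if and only if $T_x$ is onto and $c\neq0$ for the non-zero elements of its one-dimensional kernel. This condition is open in $(x,\Omega)$, because the projection $I-T_x^*(T_xT_x^*)^{-1}T_x$ onto the kernel is continuous. By compactness of $[0,\g]$, the set $\cO$ is open. The normalization $|c|=1$ fixes a solution up to sign. The kernel of $T_\g$ is spanned by $(1,0)$, and continuity in $x$ fixes the sign.
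\end{proof}

\begin{lemma}\label{L:rec}
Let $\Omega\in\cO$, let $(c,K)$ be the solution from Lemma \ref{L:solv}, and define $r,p$ by \eqref{rec}. Then $f=e^{ikx}(c+\wh K)$ is the Jost solution of \eqref{sys} with $\sigma=r+\int_x^\infty p^2dt$ on $\R_+$.
\end{lemma}

\begin{proof}
First let $\Omega\in C_0^\infty(0,\g)$, and put $(c,K)=(1,0)$ for $x>\g$. The operator $T_x$ and the projection onto its kernel are smooth in $x$. So $c$ is smooth, and by \eqref{march} $K$ is smooth in $(x,t)$ and vanishes for $x+t\ge\g$. As $|c|=1$, we have $c'=-ip_0c$ with a real function $p_0$. Integration by parts gives
\[
 f''+(k^2-2kp_0)f=e^{ikx}(c_1+\wh K_1),
\]
where
\[
 c_1=c''-(\partial_xK+ip_0K)(x,0),\qquad K_1=(\partial_x^2-\partial_x\partial_t-ip_0\partial_t)K .
\]
Let $\Lambda=\partial_x^2-\partial_x\partial_t+ip_0\partial_t$. Then $\Lambda\ol K=\ol{K_1}$ and
\begin{align*}
 \Lambda\big(c\,\Omega(x+t)\big)&=c''\Omega(x+t),\\
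 \Lambda(\Omega_xK)&=\Omega_xK_1-(\partial_xK+ip_0K)(x,0)\,\Omega(x+t).
\end{align*}
Hence $(c_1,K_1)$ solves the first equation in \eqref{march}. It solves the second one too, since $f''(x,0)$ is real. By Lemma \ref{L:solv}, $(c_1,K_1)=q_0(x)(c,K)$ with a real $q_0$. This means that $f$ solves \eqref{eq} with the coefficients $p_0,q_0$.

By \eqref{rec} and \eqref{march} we have $K(x,0)=-(r+ip)c$. Therefore
\[
 q_0=c_1/c=r'-p_0^2+i(p-p_0)'.
\]
Since $q_0$ is real and $p=p_0=0$ near $\g$, we get $p_0=p$ and $q_0=\sigma'$.

In general, we approximate $\Omega$ in $L^2$ by functions from $\cO\cap C_0^\infty(0,\g)$. By Lemma \ref{L:solv} the pairs $(c,K)$ converge uniformly in $x$, and by \eqref{rec} the pairs $(r,p)$ converge in $L^2$. So the coefficients of \eqref{sys} converge in $L^1$, the Jost solutions converge, and the identity $f=e^{ikx}(c+\wh K)$ passes to the limit.
\end{proof}

\section{Transformation of zeros}\label{S:zeros}

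\begin{lemma}\label{L:zeros}
Let $\psi\in\cA$. Then:
\begin{enumerate}
\item $\psi$ has finitely many zeros in $\ol\C_+$ and infinitely many in $\C_-$;
\item if the zeros of $\psi$ and $\wt\psi\in\cA$ differ in finitely many terms, then $\wt\psi/\psi$ is a ratio of two polynomials of equal degree;
\item if $U,V$ are polynomials of equal degree and $\psi V/U$ is entire with no zeros on $\R\setminus\{0\}$, then a constant multiple of $\psi V/U$ belongs to $\cA$.
\end{enumerate}
The sets $\cR_N$ are disjoint. If $\psi$ has $n$ zeros in $\C_+$, then its zeros in $\C_-$ form a sequence in $\cR_{n+\nu-1}$.
\end{lemma}

\begin{proof}
We have $\psi(k)/k\to\omega$ in $\ol\C_+$, and $\psi$ is not a polynomial. Together with Hadamard's factorization, this gives (i) and (ii). In (iii), let $d=\deg U$ and let $a$ be the limit of $V/U$ at infinity. Then $\psi V-a\omega kU\in\cE_{d+1}$, so $\psi V/U\in a\omega k+\cE_1$. The condition $h\in\cX$ says that the exponential type equals $2\g$, and the type is unchanged.

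Every $\zeta\in\cR_N$ is the sequence of zeros in $\C_-$ of a function in $\cA$ with $N+1$ zeros in $\ol\C_+$. To see this, apply (iii) to $k(1+\wh h)$, where $h$ comes from the definition of $\cR_N$. By (ii), $\zeta$ determines $N$. For the last statement we use (iii) to move one zero of $\psi$ to the origin and all remaining zeros in $\ol\C_+$ to $\C_-$, taking the first zero from $\ol\C_+$ if $n+\nu\ge1$. The result has the form $\omega k(1+\wh h)$, where $1+\wh h$ has no zeros in $\ol\C_+$.
\end{proof}

\begin{lemma}\label{L:transfer}
Let $\psi,\wt\psi\in\cA$ and $\wt S=SP/P^\#$, where $P$ is a polynomial of degree $m$ and $P(0)\in\R$. Then $\cM_x^j(\wt\psi)$ consists of the entire functions $g$ such that $g(0)\in\R$ and $Pg\in\cM_x^{j+m}(\psi)$.
\end{lemma}

\begin{proof}
This follows from the identity $P^\#(\wt Sg-g^\#)=S\,Pg-(Pg)^\#$.
\end{proof}

Let $\psi$ be a Jost function and let $w\notin\R$. Lemma \ref{L:key} describes the elements of $\cM_x^2(\psi)$ which vanish at $w$. If $f(x,w)=0$, they are the functions $(Bk+C)f(x,k)$ with $B,C\in\R$. If $f(x,w)\ne0$, they are the real multiples of the non-zero function
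\begin{equation}\label{Gx}
 G(x,k)=f^{[1]}(x,k)-L(x,k)f(x,k),\qquad L(x,k)=\mu_0(x)+\mu_1(x)k,
\end{equation}
where the real numbers $\mu_0,\mu_1$ are determined by $G(x,w)=0$.

\begin{lemma}\label{L:move}
Let $\psi\in\cA$ be a Jost function up to sign, and let $w\notin\R$ be a zero of $\psi$. For $z\notin\R$ let $\psi_z\in\cA$ be the positive multiple of $\psi(k)(1-k/z)/(1-k/w)$. Then:
\begin{enumerate}
\item $\psi_z\in\cJ$ for almost all $z$;
\item if $w\in\C_+$ and $\rho\in\C_-$ is a zero of $\psi$, then there are points $z\ne\bar\rho$ arbitrarily close to $\bar\rho$ such that $\psi_z\notin\cJ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\ne\bar w$. We use Lemma \ref{L:march}, and Lemma \ref{L:transfer} with $P=(1-k/w)(1-k/\bar z)$. They show that $\psi_z\notin\cJ$ if and only if, for some $x$, a non-zero element of $\cM_x^2(\psi)$ vanishes at both $w$ and $\bar z$.

(i) The finitely many $x$ with $f(x,w)=0$ contribute countably many $z$. The other $x$ are covered by countably many compact intervals $I$ on which $f(\cdot,w)\ne0$. It suffices to show that the set
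\[
 Z=\{k\in\C:\ G(x,k)=0\text{ for some }x\in I\}
\]
has zero area. Let $\ell(x)=\int_0^x(1+|p|+\sigma^2)dt$. By \eqref{sys},
\[
 |G(x,k)-G(x',k)|\le C|\ell(x)-\ell(x')|,\qquad x,x'\in I,
\]
locally uniformly in $k$. By Cauchy's estimates the same holds for each $\partial_k^jG$. Since $G(x,\cdot)\not\equiv0$, each of its zeros is a simple zero of $\partial_k^jG(x,\cdot)$ for some $j\ge0$. In a small neighbourhood of a point where $\partial_k^{j+1}G\ne0$, any two zeros $(x,k)$ and $(x',k')$ of $\partial_k^jG$ satisfy $|k-k'|\le C'|\ell(x)-\ell(x')|$. Countably many such neighbourhoods suffice. Thus $Z$ is covered by countably many Lipschitz images of subsets of $\R$, and it has zero area.

(ii) Choose $\varepsilon>0$ such that $f(x,w)\ne0$ for $0<x<\varepsilon$. The functions $\mu_0,\mu_1$ are locally absolutely continuous there, and \eqref{sys} gives
\[
 G'+(\sigma+L)G=-\big(L'+(\sigma+L)^2+k^2-2kp\big)f .
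\]
For almost every $x$ the bracket on the right is a real quadratic polynomial in $k$ with the leading coefficient $1+\mu_1^2$. Since $G(\cdot,w)=0$, its roots are $w$ and $\bar w$. By Lemma \ref{L:psi}, $\rho$ differs from both. Hence $G(\cdot,\rho)$ does not vanish on any interval, and we can choose $x_n\downarrow0$ with $G(x_n,\rho)\ne0$.

Multiply $G(x_n,\cdot)$ by $(1+\mu_0^2+\mu_1^2)^{-1/2}$. A subsequence then converges locally uniformly to a non-zero $G_0\in\cM_0^2(\psi)$ with $G_0(w)=0$. If $\alpha\ne0$, then $f(0,w)\ne0$ and $G_0$ is a multiple of $\psi$. If $\alpha=0$, then $f(0,w)=0$ and $G_0=(Bk+C)f(0,\cdot)$. In both cases $G_0(\rho)=0$. By Hurwitz's theorem, $G(x_n,\cdot)$ has zeros $k_n\to\rho$ along the subsequence, and $k_n\ne\rho$. We take $z=\bar k_n$.
\end{proof}

\section{Proof of the main theorems}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:jost}]
We first work with $\cV'$ and $\cA'$. By Lemmas \ref{L:psi} and \ref{L:key}, a Jost function $\psi$ belongs to $\cA'$ and $\cM_x^0(\psi)=\{0\}$ for all $x$. By Lemma \ref{L:march} it satisfies \eqref{M}.

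\emph{Uniqueness.} Let a second problem, marked by tildes, have the Jost function $\pm\psi$. Lemma \ref{L:key} with $m=1$ gives $\wt f(x,\cdot)=B(x)f(x,\cdot)$ with a real $B(x)$. By \eqref{rep}, $B=e^{i(\wt\phi-\phi)}$. This function is continuous and $B(\g)=1$. So $B=1$, $\wt f=f$ and $\wt p=p$. For real $k\ne0$ the solution $f$ has no zeros, and
\[
 (f^{[1]}/f)'=2kp-k^2-(f'/f)^2=(\wt f^{[1]}/f)' .
\]
Hence $\wt\sigma-\sigma$ equals a constant $b$ on $\R_+$. At $x=0$ we now have
\[
 (f^{[1]}-bf)\sin\wt\alpha+kf\cos\wt\alpha=\pm(f^{[1]}\sin\alpha+kf\cos\alpha).
\]
The uniqueness in Lemma \ref{L:key} gives $\wt\alpha=\alpha$ and $b\sin\alpha=0$. So the two problems coincide.

\emph{Existence.} Let $\psi\in\cA'$ satisfy \eqref{M} for all $x$. Let $p,\sigma,f$ be given by Lemma \ref{L:rec}. By Lemma \ref{L:march}, $f(0,\cdot)\in\cM_0^1(\psi)$. Also $\psi\in\cM_0^2(\psi)$, since $S\psi-\psi^\#=0$. Lemma \ref{L:key} yields
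\[
 \psi=Af^{[1]}(0,\cdot)+(Bk+C)f(0,\cdot),\qquad A,B,C\in\R .
\]
Since $|\omega|=1$, we have $|B+iA|=1$. Changing the sign of $\psi$ if necessary, we get $B+iA=e^{i\alpha}$ with $\alpha\in[0,\pi)$. If $\alpha\ne0$, we replace $\sigma$ by $\sigma-C/A$ on $\R_+$, which preserves $f$ and removes $C$. If $\alpha=0$, then $\psi(-C)=0$ and hence $C=0$. In both cases $\psi$ is a Jost function, and the reconstruction formulas hold.

\emph{Supports.} Let $0<\g'<\g$. If $p,q$ are supported in $[0,\g']$, then so is $h$, by Lemma \ref{L:rep}. If $h$ is supported in $[0,\g']$, then so is $\Omega$, and by \eqref{rec} so are $p$ and $q$. Thus $(p,q)\in\cV$ if and only if $\psi\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}]
By Lemma \ref{L:transfer} with $j=0$ and Lemma \ref{L:key}, the functions in the statement are exactly the non-zero elements of $\cM_x^0(\wt\psi)$. It remains to apply Lemma \ref{L:march}.
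\end{proof}

\begin{proof}[Proof of Theorem \ref{T:eig}]
We first note that a Jost function with $\psi(0)=0$ corresponds to $\alpha=0$ if and only if $\dot\psi(0)\in\R$. Indeed, $\dot\psi(0)=f(0,0)$ for $\alpha=0$, and in general \eqref{cauchy} gives $f(0,0)\Im\dot\psi(0)=\sin\alpha$.

Put $\nu=N+1-n\in\{0,1\}$. By Lemma \ref{L:zeros} there is $\psi_*\in\cA$ whose zeros are the terms of $\zeta$, some points $w_1,\dots,w_n\in\C_-$, and the origin with multiplicity $\nu$. We choose it so that $k^{-\nu}\psi_*$ is real at $0$. By Lemma \ref{L:noeig}, $\psi_*\in\cJ$. For $1\le j\le n$ and $z\in\C_+^j$ let $\psi_z\in\cA$ be the positive multiple of
\[
 \psi_*(k)\prod_{l=1}^j\frac{1-k/z_l}{1-k/w_l},
\]
and let $O_j=\{z\in\C_+^j:\psi_z\in\cJ\}$. By Lemma \ref{L:zeros}, Theorem \ref{T:jost} and the first paragraph, $E_n(\zeta)=O_n$.

The function $S-\bar\omega^2$ corresponding to $\psi_z$ depends continuously on $z$ in $L^2(\R+i\tau)$, where $\tau$ can be chosen locally constant. Hence $\Omega$ is continuous in $z$, and $O_j$ is open by Lemma \ref{L:solv}. By Lemma \ref{L:move}(i), $O_1$ has full measure. By the same lemma and Theorem \ref{T:jost}, for each $z'\in O_{j-1}$ we have $(z',z_j)\in O_j$ for almost all $z_j\in\C_+$. Induction and Fubini's theorem prove (i).

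To prove (ii), take $z\in O_n$ and $\rho\in\zeta$. By Lemma \ref{L:psi}, no $\bar z_l$ belongs to $\zeta$. We apply Lemma \ref{L:move}(ii) to $\psi_z$ with $w=z_n$. It gives points $z_n'\ne\bar\rho$ arbitrarily close to $\bar\rho$ such that $(z_1,\dots,z_{n-1},z_n')\notin O_n$. Since $\zeta$ is discrete, we can choose $\ol{z_n'}\notin\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:range}]
The first statement follows from Theorem \ref{T:jost} and Lemma \ref{L:zeros}. For $\alpha=0$ we have $\nu\ge1$, so $\cR_{-1}$ does not occur.

Let $\zeta\in\cR_N$, $N\ge0$. There is a Dirichlet problem $(p,q,0)$ with resonances $\zeta$ and $\nu=1$. For $N\ge1$ this follows from Theorem \ref{T:eig}. For $N=0$ we take the function $\psi_*$ constructed in its proof, with $n=0$. This proves the formula for $\varrho^0(\cV)$.

Now let $\alpha\in(0,\pi)$, and let $f$ and $\psi$ correspond to this Dirichlet problem. The Jost function of $(p,q,\pi-\alpha)$ is
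\[
 \chi=f^{[1]}(0,\cdot)\sin\alpha-kf(0,\cdot)\cos\alpha .
\]
By Lemmas \ref{L:zeros}(i) and \ref{L:nodes}, it has a zero $\xi\in\C_-$ such that $f(x,\xi)\ne0$ for all $x\in[0,\g]$. Put $P=1-k/\xi$, and let $\wt\psi\in\cA$ be the positive multiple of $P^\#f(0,\cdot)$. Then $\wt S=SP/P^\#$, and $\wt\psi\in\cJ$ by Theorem \ref{T:finite} with $m=1$. We obtain a problem $(\wt p,\wt q,\wt\alpha)$ with resonances $\zeta$.

It remains to check that $\wt\alpha=\alpha$. By Lemma \ref{L:transfer}, $P\wt f(0,\cdot)\in\cM_0^2(\psi)$. This function and $\chi$ both vanish at $\xi$, so by \eqref{Gx} they differ by a real factor. Hence $k\wt f(0,\cdot)/\wt\psi$ is a real multiple of
\[
 \frac{k\chi}{PP^\#f(0,\cdot)},
\]
which tends to $-|\xi|^2e^{-i\alpha}$ in $\ol\C_+$. By \eqref{alpha}, $\wt\alpha=\alpha$. Thus $\cR_N\subset\varrho^\alpha(\cV)$.

Finally, let $\zeta\in\cR_{-1}$. A problem with resonances $\zeta$ has $n=\nu=0$, so its Jost function is $\psi=\pm\psi_\zeta$. By Lemma \ref{L:noeig} and Theorem \ref{T:jost} exactly one such problem exists, and its parameter $\alpha$ is non-zero. The function $f(0,\cdot)/\psi$ is holomorphic in $\ol\C_+$. By \eqref{alpha} and Cauchy's theorem,
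\[
 \lim_{T\to\infty}\int_{-T}^T\frac{f(0,k)}{\psi(k)}dk=-i\pi e^{-i\alpha}.
\]
By \eqref{cauchy} the imaginary part of the integrand is $-k\sin\alpha/|\psi(k)|^2$. Taking imaginary parts gives the stated formula for $\cot\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
The statements about $\nu$ follow from Lemma \ref{L:psi}. By Lemma \ref{L:zeros}(ii), a problem belongs to $\Iso(p,q,\alpha)$ if and only if its Jost function is $\pm e^{-i\theta}\psi$ with $\theta\in[0,\pi)$. If $\nu=0$, then $\theta=0$, because Jost functions are real at the origin. Theorem \ref{T:jost} gives (i).

Let $\nu\ge1$. Then $e^{-i\theta}\psi\in\cA$, and Theorem \ref{T:finite} applies with $P=e^{i\theta}k$. It shows that $e^{-i\theta}\psi\notin\cJ$ if and only if $f(x,0)=0$ and $e^{-i\theta}\dot f(x,0)\in\R$ for some $x$. Differentiating the Wronskian in \eqref{rep} at $k=0$ we get
\begin{equation}\label{w0}
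 f(x,0)\Im\dot f^{[1]}(x,0)-f^{[1]}(x,0)\Im\dot f(x,0)=1 .
\end{equation}
Thus $\dot f(x,0)\ne0$ at the finitely many zeros of $f(\cdot,0)$. This proves (ii).

If $\nu=2$, then $\alpha_\theta=0$ by Lemma \ref{L:psi}. Let $\nu=1$. Then $f(0,0)\ne0$, and we may assume that $f^{[1]}(0,0)=0$. This is automatic for $\alpha\ne0$, and for $\alpha=0$ it is achieved by adding $b\delta_0$ to $q$. Let $f_\theta$ be the Jost solution for $(p_\theta,q_\theta)$. By Lemmas \ref{L:transfer} and \ref{L:key},
\[
 e^{i\theta}kf_\theta(0,k)=Af^{[1]}(0,k)+(Bk+C)f(0,k),\qquad A,B,C\in\R .
\]
Setting $k=0$ gives $C=0$. Dividing by $\psi$ and using \eqref{alpha} for both problems, we get $B+iA=\pm e^{i(\alpha-\alpha_\theta)}$. Differentiation at $k=0$ now gives
\[
 f(0,0)\cos(\alpha-\alpha_\theta)+\dot f^{[1]}(0,0)\sin(\alpha-\alpha_\theta)\in e^{i\theta}\R .
\]
By \eqref{w0} the numbers $f(0,0)$ and $\dot f^{[1]}(0,0)$ are linearly independent over $\R$. So this relation defines a bijection $\theta\mapsto\alpha_\theta$ of $[0,\pi)$ onto itself. Restricting it to $[0,\pi)\setminus\Theta$ proves (iii).
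\end{proof}

\end{document}
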